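\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathit{id}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\brac}[1]{\langle#1\rangle}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\U}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Embeddings in infinitesimal bialgebras]{Embedding pre-Lie and dendriform algebras in infinitesimal bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar attached a pre-Lie algebra and a brace algebra to every infinitesimal bialgebra, and a dendriform algebra to every quasitriangular one. We determine, over any field, the subalgebras of the algebras so obtained. We exhibit one solution of the associative Yang-Baxter equation, a tensor of rank four in $4\times4$ matrices, which yields every dendriform algebra and every brace algebra as the coefficient algebra varies. We show that rank four is the least possible. Every pre-Lie algebra is obtained in characteristic zero, and precisely the restricted ones in characteristic $p$. Every dendriform algebra, and every quadri-algebra, is realized by endomorphisms of an infinitesimal bialgebra. We also prove theorems of Ado type for dendriform algebras and for restricted pre-Lie algebras.
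\end{abstract}
\maketitle

\section{Introduction}\label{S:int}

This paper turns the constructions of~\cite{A}, which lead from infinitesimal bialgebras to pre-Lie, brace and dendriform algebras, into characterizations of these classes of algebras.

An infinitesimal bialgebra, or $\epsilon$-bialgebra~\cite{JR,A0}, is an associative algebra $A$ with a coassociative map $\Delta:A\to A\ten A$ such that
\begin{equation}\label{E:infbi}
\Delta(ab)=ab_{(1)}\ten b_{(2)}+a_{(1)}\ten a_{(2)}b\,.
\end{equation}
If $r=\sum_iu_i\ten v_i\in A\ten A$ solves the associative Yang-Baxter equation
\begin{equation}\label{E:ayb}
\sum_{i,j}\bigl(u_iu_j\ten v_j\ten v_i-u_i\ten v_iu_j\ten v_j+u_j\ten u_i\ten v_iv_j\bigr)=0\,,
\end{equation}
then $\Delta(a)=\sum_i(u_i\ten v_ia-au_i\ten v_i)$ is such a map, and $(A,r)$ is called quasitriangular. Aguiar proved that every $\epsilon$-bialgebra is a pre-Lie algebra under
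\begin{equation}\label{E:inflie}
a\circ b=b_{(1)}ab_{(2)}\,,
\end{equation}
and that every quasitriangular one is a dendriform algebra under
\begin{equation}\label{E:quasi-dendri}
x\succ y=\beta_r(x)y\,,\quad x\prec y=x\beta_r(y)\,,\quad\text{where }\beta_r(x)=\sum_iu_ixv_i
\end{equation}
\cite[Theorems 3.2 and 4.6]{A}. In the latter case $x\circ y=x\succ y-y\prec x$.

Our main result is that every dendriform algebra arises from~\eqref{E:quasi-dendri}, and that a single $r$ is enough. In terms of the matrix units of $M_4(k)$, let
\begin{equation}\label{E:r0}
r_0=e_{11}\ten(e_{41}-e_{42})+e_{22}\ten(e_{32}-e_{31})
+e_{31}\ten(e_{33}+e_{43})+e_{42}\ten(e_{34}+e_{44})\,.
\end{equation}
This is a solution of~\eqref{E:ayb}. Theorem~\ref{T:universal} states that \emph{a space with two operations is a dendriform algebra if and only if it embeds in $(M_4(R),r_0)$ for some unital associative algebra $R$}. The number of terms in~\eqref{E:r0} is optimal: the free dendriform algebra on one generator embeds in no $(A,r)$ with $r$ of rank at most three (Theorem~\ref{T:rank}). If $r$ is allowed to vary, finite dimensionality can be retained: a dendriform algebra of dimension $n$ embeds in some $(M_{2n+2}(k),r)$ (Theorem~\ref{T:ado}).

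The closest earlier results are those of Chen and Mo~\cite{CM} and of Gubarev and Kolesnikov~\cite{GK}, who embedded every dendriform algebra in an associative algebra with a Baxter operator. There the operator is not required to be of the form $\beta_r$, and this requirement is a severe one (Remark~\ref{R:algebraic}).

Aguiar also found a dendriform structure on $\End(A)$, for any $\epsilon$-bialgebra $A$ \cite[Corollary 4.14]{A}. Aguiar and Loday~\cite{AL} refined it to a quadri-algebra structure. We show in Theorem~\ref{T:end} that every dendriform algebra and every quadri-algebra embeds in some $\End(A)$. In particular, these operations satisfy no further identities in general.

For pre-Lie algebras the answer depends on the characteristic (Theorem~\ref{T:prelie}). In characteristic zero all of them embed in $\epsilon$-bialgebras. In characteristic $p$, those that embed are exactly the restricted pre-Lie algebras of Dzhumadil'daev~\cite{Dz}. The proof goes through an embedding in a dendriform algebra. In characteristic zero this intermediate step is due to Dotsenko and Tamaroff~\cite{DT} and Gubarev~\cite{G2}; see also~\cite{LMZ}. In characteristic $p$ the necessity of the condition is known~\cite{Do,Ce}, while its sufficiency appears to be new.

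Gubarev~\cite{G3} has recently shown that a finite dimensional pre-Lie algebra need not embed in a finite dimensional dendriform algebra. We prove that in characteristic $p$ it does so whenever it embeds in a dendriform algebra at all, and that it then embeds in some $(M_n(k),r)$ (Theorem~\ref{T:prelie-ado}). We do not obtain an intrinsic criterion for finite dimensional embeddings in characteristic zero. Finally, Theorem~\ref{T:brace} shows that every brace algebra arises from the construction of~\cite[Theorem 6.2]{A}.

\subsection*{Notation and basic terminology}
We work over an arbitrary field $k$. Algebras and coalgebras need not have units or counits. An embedding is an injective linear map that preserves the operations under discussion. We write $\Delta(a)=a_{(1)}\ten a_{(2)}$. The rank of a tensor $r\in A\ten A$ is the least number of terms in an expression $r=\sum_iu_i\ten v_i$. The convolution of $T,S\in\End(A)$ is $(T\ast S)(a)=T(a_{(1)})S(a_{(2)})$, and their composite is $TS$.

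\section{Dendriform algebras of matrices}\label{S:dendri}

\begin{defi}[\cite{L}]
A dendriform algebra is a space $D$ with bilinear operations $\prec$ and $\succ$ such that, with $x\star y=x\prec y+x\succ y$,
\begin{equation}\label{E:dendri}
\begin{aligned}
(x\prec y)\prec z&=x\prec(y\star z)\,,\\
(x\succ y)\prec z&=x\succ(y\prec z)\,,\\
(x\star y)\succ z&=x\succ(y\succ z)\,.
\end{aligned}
\end{equation}
\end{defi}

The sum of the three axioms is the associativity of $\star$. A Baxter operator on an associative algebra is a linear map $\beta$ such that
\begin{equation}\label{E:baxter}
\beta(x)\beta(y)=\beta\bigl(\beta(x)y+x\beta(y)\bigr)\,.
\end{equation}
It determines a dendriform structure $x\succ y=\beta(x)y$, $x\prec y=x\beta(y)$ \cite[Proposition 4.5]{A}. We recall an observation of Gubarev and Kolesnikov~\cite[Theorem 3.4]{G1}.

\begin{lemm}\label{L:inner}
Every linear operator on $M_n(k)$ equals $\beta_r$ for a unique tensor $r$, and it is a Baxter operator if and only if $r$ solves~\eqref{E:ayb}.
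\end{lemm}
\begin{proof}
Send $a_0\ten\cdots\ten a_l$ to the map $(x_1,\ldots,x_l)\mapsto a_0x_1a_1\cdots x_la_l$. Evaluating on matrix units, we see that this is a bijection from $M_n(k)^{\ten(l+1)}$ to the space of $l$-linear operations on $M_n(k)$. For $l=2$, the left hand side of~\eqref{E:ayb} goes to $\beta_r(\beta_r(x)y)-\beta_r(x)\beta_r(y)+\beta_r(x\beta_r(y))$.
\end{proof}

The dendriform structure in the next lemma is a special case of a construction of Ebrahimi-Fard~\cite{EF}. The passage to $2\times2$ matrices is a variant of the doubling in~\cite{GK}.

\begin{lemm}\label{L:split}
Let an associative algebra $E$ be the direct sum, as a space, of subalgebras $E'$ and $E''$. Write $x=x''-x'$ with $x'\in E'$ and $x''\in E''$. Then
\begin{equation}\label{E:split}
x\succ y=x'y\,,\qquad x\prec y=xy''
\end{equation}
is a dendriform structure on $E$. The map
\[\beta\mat{*&x\\ *&*}=\mat{x'&0\\0&x''}\]
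is a Baxter operator on $M_2(E)$, and the inclusion of $E$ as the upper right corner is an embedding of dendriform algebras.
\end{lemm}
\begin{proof}
Let $X$ and $Y$ have upper right entries $x$ and $y$. The upper right entry of $\beta(X)Y+X\beta(Y)$ is $x'y+xy''=x''y''-x'y'$. This gives~\eqref{E:baxter}. If the other entries of $X$ and $Y$ vanish, then $\beta(X)Y$ and $X\beta(Y)$ are the corner matrices with entries $x'y$ and $xy''$. The remaining assertions follow.
\end{proof}

\begin{theo}\label{T:ado}
A dendriform algebra $D$ of dimension $n$ embeds in a quasitriangular $\epsilon$-bialgebra of the form $(M_{2n+2}(k),r)$.
\end{theo}
\begin{proof}
Let $S=k1\oplus D$ be the algebra $(D,\star)$ with a unit adjoined. The algebra $E=\End(S)$ is the direct sum of the subalgebra $E'$ of maps that kill $1$ and the subalgebra $E''$ of left multiplications. For $x\in D$ define $T_x\in E$ by $T_x(1)=x$ and $T_x(z)=x\prec z$ for $z\in D$. Then $T_x''$ is left multiplication by $x$, and $T_x'(z)=x\succ z$. The first two axioms in~\eqref{E:dendri} give
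\[T_xT_y''=T_{x\prec y}\quad\text{and}\quad T_x'T_y=T_{x\succ y}\,.\]
Thus $D$ embeds in $E$. Now apply Lemmas~\ref{L:split} and~\ref{L:inner}, noting that $M_2(E)\cong M_{2n+2}(k)$.
\end{proof}

\begin{exa}\label{Ex:Q}
Let $Q=M_2(k)$. Let $Q'$ consist of the matrices whose rows sum to zero, and $Q''$ of the diagonal matrices. Then
\begin{equation}\label{E:Q}
\mat{a&b\\c&d}'=\mat{b&-b\\-c&c}\,,\qquad \mat{a&b\\c&d}''=\mat{a+b&0\\0&c+d}\,.
\end{equation}
From now on $Q$ carries the dendriform structure~\eqref{E:split}. The Baxter operator of Lemma~\ref{L:split} sends $(x_{ij})\in M_4(k)$ to
\[x_{14}(e_{11}-e_{12})+x_{23}(e_{22}-e_{21})+(x_{13}+x_{14})e_{33}+(x_{23}+x_{24})e_{44}\,.\]
It is therefore $\beta_{r_0}$, for the tensor~\eqref{E:r0}. Hence $r_0$ solves~\eqref{E:ayb}, and $Q$ embeds in $(M_4(k),r_0)$.
\end{exa}

\section{A universal solution of the Yang-Baxter equation}\label{S:universal}

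We show next that every dendriform algebra can be obtained from $Q$ by extending coefficients. The same argument applies to quadri-algebras, so we treat both at once.

Let $\Omega$ be the space with basis $\{\prec,\succ\}$. The $i$-th axiom in~\eqref{E:dendri} has the form
\begin{equation}\label{E:axiom}
\omega_i^2\bigl(\omega_i^1(x,y),z\bigr)=\omega_i^3\bigl(x,\omega_i^4(y,z)\bigr)
\end{equation}
with $\omega_i^j\in\Omega$. For $i=(i_1,\ldots,i_m)\in\{1,2,3\}^m$, put $\omega_i^j=\omega_{i_1}^j\ten\cdots\ten\omega_{i_m}^j$.

\begin{defi}
An $m$-fold dendriform algebra is a space with bilinear operations indexed linearly by $\Omega^{\ten m}$, such that~\eqref{E:axiom} holds for all $i\in\{1,2,3\}^m$.
\end{defi}

For $m=2$ these are the nine axioms of a quadri-algebra~\cite[1.2]{AL}, with
\begin{equation}\label{E:arrows}
{\searrow}={\succ}\ten{\succ}\,,\quad{\nearrow}={\succ}\ten{\prec}\,,\quad
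{\swarrow}={\prec}\ten{\succ}\,,\quad{\nwarrow}={\prec}\ten{\prec}\,.
\end{equation}
If $D_1,\ldots,D_m$ are dendriform algebras and $R$ is an associative algebra, then $D_1\ten\cdots\ten D_m\ten R$ is an $m$-fold dendriform algebra, the operations being computed factor by factor.

Let $a,b,c,d\in Q^*$ be the matrix entries, as in~\eqref{E:Q}. Multilinear forms on $Q$ are linear combinations of words in these letters. We order the words of a given length lexicographically, with $a>d>b>c$. The largest word occurring in a nonzero form is its leading word. Let $A_i:Q^{\ten3}\to Q$ be the common value of the two sides of the $i$-th axiom.

\begin{lemm}\label{L:words}
\begin{itemize}
\item[(a)] The map $Q^*\ten\Omega\to Q^*\ten Q^*$ that sends $\varphi\ten\omega$ to the composite $\varphi\omega$ is injective. The set of leading words of its image $K$ is
\[W=\{aa,\ dd,\ ba,\ bb,\ bd,\ ca,\ cb,\ cd\}\,.\]
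\item[(b)] Let $K_3$ be the span of the forms $\varphi A_i$, for $\varphi\in Q^*$ and $i=1,2,3$. Every word $pqs$ with $pq,qs\in W$ is the leading word of an element of $K_3$.
\end{itemize}
\end{lemm}
\begin{proof}
By~\eqref{E:Q}, the four entries of $\prec$ and the four entries of $\succ$ are
\begin{gather*}
a(a+b)\,,\quad b(c+d)\,,\quad c(a+b)\,,\quad d(c+d)\,,\\
b(a-c)\,,\quad b(b-d)\,,\quad c(c-a)\,,\quad c(d-b)\,.
\end{gather*}
Their span has the basis
\begin{equation}\label{E:basisK}
a(a+b)\,,\quad d(d+c)\,,\quad t(a-c)\,,\quad t(b+c)\,,\quad t(d+c)\qquad(t=b,c)\,.
\end{equation}
This proves (a).

We claim that the map $(A_1,A_2,A_3):Q^{\ten3}\to Q^3$, given by
\[x\ten y\ten z\mapsto(xy''z'',\ x'yz'',\ x'y'z)\,,\]
is onto. Its values include
\begin{align*}
&(xy,-xy,0)&&\text{for }x\in Q',\ y\in Q'',\ z=1\,,\\
&(0,-xyz,xyz)&&\text{for }x,y\in Q',\ z\in Q''\,,\\
&(x,0,0)&&\text{for }x\in Q'',\ y=z=1\,,\\
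&(0,0,xyz)&&\text{for }x,y,z\in Q'\,.
\end{align*}
The algebra $Q'$ has the right unit $e_{11}-e_{12}$, and $Q'Q''$ spans $Q$. So the first two families span all triples with sum zero, and the sums of the triples in the last two span $Q$. The claim follows, and therefore $\dim K_3=12$.

Thus $K_3$ has twelve leading words. The two sides of~\eqref{E:axiom} show that $K_3$ lies in both $K\ten Q^*$ and $Q^*\ten K$, so each of these words is of the form $pqs$ with $pq,qs\in W$. There are only twelve words of this form, namely $aaa$, $ddd$, and $taa$, $tdd$, $tba$, $tbb$, $tbd$ for $t=b,c$. This proves (b).
\end{proof}

We use the following case of Bergman's diamond lemma~\cite[Theorem 1.2]{Be}. Suppose that the words in a free algebra are partially ordered, compatibly with concatenation and with no infinite descending chains. Consider relations $E_w$, indexed by certain words $w$ of length two, each equal to $w$ plus a combination of smaller words. Suppose that whenever $E_{pq}$ and $E_{qs}$ are defined, $E_{pq}s-pE_{qs}$ is a combination of elements $uE_wv$ with $uwv<pqs$. Then the words containing none of the $w$ form a basis of the quotient algebra. In particular, the letters remain linearly independent. Our use of this lemma follows the usual pattern for inhomogeneous quadratic algebras~\cite[Chapters 4 and 5]{PP}.

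\begin{prop}\label{P:coeff}
Every $m$-fold dendriform algebra $Z$ embeds in $Q^{\ten m}\ten R$ for some unital associative algebra $R$.
\end{prop}
\begin{proof}
Let $F=Q^{\ten m}$ and let $\mathcal T$ be the unital tensor algebra on $F^*\ten Z$. Write $\varphi[x]$ for the generator $\varphi\ten x$. For $f=\varphi_1\ten\cdots\ten\varphi_n$ put
\[f[x_1,\ldots,x_n]=\varphi_1[x_1]\cdots\varphi_n[x_n]\,,\]
and extend linearly in $f$. We identify $(F^*)^{\ten n}$ with $((Q^*)^{\ten n})^{\ten m}$. By Lemma~\ref{L:words}(a), $\varphi\ten\omega\mapsto\varphi\omega$ is an isomorphism from $F^*\ten\Omega^{\ten m}$ to $K^{\ten m}$. Hence there are elements $E_f(x,y)\in\mathcal T$, linear in each of $f\in K^{\ten m}$ and $x,y\in Z$, such that
\[E_{\varphi\omega}(x,y)=(\varphi\omega)[x,y]-\varphi[\omega(x,y)]\,.\]
Let $R$ be the quotient of $\mathcal T$ by the ideal they generate. If $\{e_j\}$ and $\{\varphi_j\}$ are dual bases of $F$ and $F^*$, these relations say exactly that
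\[Z\to F\ten R\,,\qquad x\mapsto\sum_je_j\ten\varphi_j[x]\]
preserves the operations. It remains to show that $F^*\ten Z\to R$ is injective.

Choose a basis of $Z$. A word of length $n$ in $\mathcal T$ is specified by a sequence of $n$ basis elements of $Z$ and an $m$-tuple of words of length $n$ in $a,b,c,d$. Order the $m$-tuples componentwise. Declare one word of $\mathcal T$ smaller than another if it is shorter, or if it has the same sequence in $Z$ and a smaller $m$-tuple. This order has the properties required above.

For $w\in W$ let $f_w$ be the element of~\eqref{E:basisK} with leading word $w$. For $w\in W^m$ let $f_w$ be the corresponding tensor product. The relations $E_{f_w}(x,y)$, with $w\in W^m$ and $x,y$ basis elements, span all the relations, and each equals $w[x,y]$ plus smaller words.

Fix basis elements $x,y,z$. Define linear maps $E^-:K^{\ten m}\ten F^*\to\mathcal T$ and $E^+:F^*\ten K^{\ten m}\to\mathcal T$ by
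\[E^-(f\ten\psi)=E_f(x,y)\,\psi[z]\,,\qquad E^+(\psi\ten f)=\psi[x]\,E_f(y,z)\,.\]
Both are defined on $K_3^{\ten m}$. This space is spanned by the forms
\[\kappa=\varphi\omega_i^2(\omega_i^1\ten\id)=\varphi\omega_i^3(\id\ten\omega_i^4)\,,\qquad\varphi\in F^*,\ i\in\{1,2,3\}^m\,,\]
for which
\begin{align*}
E^-(\kappa)&=\kappa[x,y,z]-(\varphi\omega_i^2)[\omega_i^1(x,y),z]\,,\\
E^+(\kappa)&=\kappa[x,y,z]-(\varphi\omega_i^3)[x,\omega_i^4(y,z)]\,.
\end{align*}
Since~\eqref{E:axiom} holds in $Z$,
\[E^-(\kappa)-E^+(\kappa)=E_{\varphi\omega_i^3}\bigl(x,\omega_i^4(y,z)\bigr)-E_{\varphi\omega_i^2}\bigl(\omega_i^1(x,y),z\bigr)\,.\]
Thus, for every $\kappa\in K_3^{\ten m}$, the difference $E^-(\kappa)-E^+(\kappa)$ is a combination of relations with scalar coefficients. The leading words of these relations have length two.

Now let $p,q,s$ be $m$-tuples of letters with $pq,qs\in W^m$. Apply Lemma~\ref{L:words}(b) to each component of $pqs$, make the leading coefficients equal to $1$, and let $\kappa\in K_3^{\ten m}$ be the tensor product of the resulting forms. The elements $f_w\ten t$, for $w\in W$ and $t$ a letter, form a basis of $K\ten Q^*$ with distinct leading words $wt$, and similarly for $Q^*\ten K$. Expanding each factor of $\kappa$ in these bases, we get
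\[\kappa=f_{pq}\ten s+\sum_{wt<pqs}c_{w,t}\,f_w\ten t=p\ten f_{qs}+\sum_{tw<pqs}c'_{t,w}\,t\ten f_w\]
for certain scalars. Apply $E^-$ to the first expression and $E^+$ to the second. It follows that
\[E_{f_{pq}}(x,y)\,s[z]-p[x]\,E_{f_{qs}}(y,z)\]
is a combination of multiples of relations whose leading words are smaller than $(pqs)[x,y,z]$. The diamond lemma applies.
\end{proof}

\begin{theo}\label{T:universal}
A space with two bilinear operations $\prec$ and $\succ$ is a dendriform algebra if and only if it embeds in the quasitriangular $\epsilon$-bialgebra $(M_4(R),r_0)$ for some unital associative algebra $R$.
\end{theo}
\begin{proof}
Sufficiency is~\cite[Theorem 4.6]{A}. For necessity, note that the dendriform algebra of $(M_4(R),r_0)$ is the tensor product of that of $(M_4(k),r_0)$ with $R$. It contains $Q\ten R$, by Example~\ref{Ex:Q}. Apply Proposition~\ref{P:coeff} with $m=1$.
\end{proof}

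\begin{rem}
Let $U$ be an infinite dimensional space. If $\dim Z\leq\dim U$, the algebra $R$ constructed above has dimension at most $\dim U$, so it acts faithfully on $U$. Hence $(\End(k^4\ten U),r_0)$ contains all dendriform algebras of dimension at most $\dim U$.
\end{rem}

\section{Solutions of rank at most three}\label{S:rank}

In this section we show that no smaller tensor can replace $r_0$, even if it is allowed to depend on the dendriform algebra. We need two facts on finite dimensional $\epsilon$-bialgebras. By a character we mean a nonzero morphism of algebras to $k$.

\begin{lemm}\label{L:square}
Let $H$ be a finite dimensional $\epsilon$-bialgebra. If $\Delta(g)=g\ten g$, then $g^2=0$. If $\chi$ is a character, then $(\chi\ten\chi)\Delta=0$.
\end{lemm}
\begin{proof}
By~\eqref{E:infbi}, $\Delta(g^n)=\sum_{i=1}^ng^i\ten g^{n+1-i}$. Assume $g\neq0$ and let $n\geq2$ be least such that $g^n$ is a combination of $g,\ldots,g^{n-1}$. If $n\geq3$, the coefficient of $g^2\ten g^{n-1}$ is $1$ in $\Delta(g^n)$ and $0$ in $\Delta(g^j)$ for $j<n$, which is impossible. So $g^2=cg$ for a scalar $c$. Applying $\Delta$ gives $2c=c$, whence $c=0$. The second assertion is the first for $H^*$, which is an $\epsilon$-bialgebra because~\eqref{E:infbi} is self-dual.
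\end{proof}

Put $I_0=H$, and let $I_{j+1}$ be the smallest subspace of $H$ such that
\[a_{(1)}\ten a_{(2)}c\in I_{j+1}\ten H\quad\text{for all }a\in H,\ c\in I_j\,.\]

\begin{lemm}\label{L:three}
If $k$ is algebraically closed and $\dim H\leq3$, then $I_3^4=0$.
\end{lemm}
\begin{proof}
The quotient of $H$ by its radical is a product of copies of $k$, and the fourth power of the radical is zero. It thus suffices to show that every character vanishes on $I_3$.

For a character $\chi$, let $T_\chi(a)=\chi(a_{(1)})a_{(2)}$. By Lemma~\ref{L:square}, $T_\chi^2=0$, so $T_\chi$ has rank at most one. Moreover,
\[T_\chi(ab)=\chi(a)T_\chi(b)+T_\chi(a)b\quad\text{and}\quad\Delta T_\chi=(T_\chi\ten\id)\Delta\,.\]
Suppose that $\chi(I_{j+1})\neq0$. Then $T_\chi(H)I_j\neq0$. So the image of $T_\chi$ is a line $kw$, and the two identities give
\begin{equation}\label{E:w}
wb=\chi'(b)w\quad\text{and}\quad\Delta(w)=w\ten g\,,
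\end{equation}
where $\chi'$ is a character with $\chi'(I_j)\neq0$ and $g\in H$. Coassociativity yields $\Delta(g)=g\ten g$. Applying $\Delta$ to the first equation in~\eqref{E:w}, we find
\begin{equation}\label{E:next}
T_{\chi'}(b)=\chi'(b)g-gb\,.
\end{equation}

Assume now that $\chi(I_3)\neq0$. Repeating this step, we obtain characters $\chi'$ and $\chi''$ with $\chi'(I_2)\neq0$ and $\chi''(I_1)\neq0$. In particular $T_{\chi''}\neq0$. Let $kw'$ be the image of $T_{\chi'}$. By~\eqref{E:next}, $kw'=w'H\subseteq gH$. Since $g^2=0$, left multiplication by $g$ has rank at most one, so $gH=kw'$ and $g\neq0$. Taking $\chi'(b)\neq0$ in~\eqref{E:next} shows that $g\in kw'$. We may therefore take $w'=g$.

Equations~\eqref{E:w} for $\chi'$ now read $gb=\chi''(b)g$ and $\Delta(g)=g\ten g$. The corresponding equation~\eqref{E:next} is $T_{\chi''}(b)=\chi''(b)g-gb=0$, a contradiction.
\end{proof}

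\begin{theo}\label{T:rank}
Let $(A,r)$ be a quasitriangular $\epsilon$-bialgebra with $r$ of rank at most three. For $x\in A$ put $t_0=x$, $t_{j+1}=x\prec(t_j\succ x)$, and $t=t_3$. Then
\begin{equation}\label{E:identity}
\bigl(\bigl((t\succ t)\succ t\bigr)\succ t\bigr)\succ t=0\,.
\end{equation}
Consequently, the free dendriform algebra on one generator does not embed in $(A,r)$.
\end{theo}
\begin{proof}
To prove~\eqref{E:identity} we may assume that $k$ is algebraically closed. Write $r=\sum_iu_i\ten v_i$ with the $v_i$ linearly independent and at most three in number. Let $H$ be the span of the $u_i$. Equation~\eqref{E:ayb} shows that $u_iu_j\in H$. It can also be written as
\begin{equation}\label{E:deltar}
\sum_i\Delta(u_i)\ten v_i=\sum_{i,l}u_i\ten u_l\ten v_lv_i\,.
\end{equation}
Hence $H$ is an $\epsilon$-subbialgebra of dimension at most three.

Write $\beta=\beta_r$. We claim that
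\[\beta(yt_j)\in I_j\,yA\,,\]
where $y$ is any element of $A$ or an adjoined unit. This is clear for $j=0$. By~\eqref{E:deltar},
\[\beta(yt_{j+1})=\sum_{i,l}u_i\,yx\,u_l\,\beta(t_j)x\,v_lv_i=\sum_i(u_i)_{(1)}\,yx\,(u_i)_{(2)}\,\beta(t_j)x\,v_i\,.\]
Since $\beta(t_j)\in I_jA$, this lies in $I_{j+1}yA$. The claim follows by induction.

Let $s_1=t$ and $s_{j+1}=s_j\succ t=\beta(s_j)t$. The claim gives $\beta(s_j)\in I_3^jA$. By Lemma~\ref{L:three}, $\beta(s_4)=0$, so $s_5=0$. This is~\eqref{E:identity}.

The free dendriform algebra on $x$ has a basis of planar binary trees, which contains $x$ and is closed under $s\mapsto s\succ x$, $s\mapsto x\prec s$ and $(s,s')\mapsto s\succ(x\prec s')$ \cite[Section 5]{L}. There, $s_5$ is a basis element.
\end{proof}

\begin{rem}\label{R:algebraic}
For any solution $r$, written with the least number of terms, the $u_i$ span a finite dimensional subalgebra, and so do the $v_i$. Hence $\beta_r$ is annihilated by a nonzero polynomial. Integration on $\mathbb Q[x]$ is a Baxter operator without this property. So the analog of Theorem~\ref{T:universal} for algebras with a Baxter operator is false, even if $r$ may vary.
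\end{rem}

\section{Endomorphisms of infinitesimal bialgebras}\label{S:end}

For any $\epsilon$-bialgebra $A$, the space $\End(A)$ is a quadri-algebra under
\begin{equation}\label{E:quadri}
\begin{aligned}
T\searrow S&=(\id\ast T\ast\id)S\,,&\qquad T\nearrow S&=(\id\ast T)(S\ast\id)\,,\\
T\swarrow S&=(T\ast\id)(\id\ast S)\,,& T\nwarrow S&=T(\id\ast S\ast\id)
\end{aligned}
\end{equation}
\cite[Corollary 3.3]{AL}. The dendriform structure of~\cite[Corollary 4.14]{A} is given by ${\succ}={\searrow}+{\nearrow}$ and ${\prec}={\swarrow}+{\nwarrow}$.

\begin{prop}\label{P:end}
Let $(M_n(k),r)$ and $(M_{n'}(k),r')$ be quasitriangular, and let $R$ be a unital associative algebra. The quadri-algebra $M_n(k)\ten M_{n'}(k)\ten R$ embeds in $\End(A)$ for an $\epsilon$-bialgebra $A$, which is finite dimensional if $R$ is.
\end{prop}
\begin{proof}
Let $B=(M_n(k),r)$. Let $C$ be obtained from $(M_{n'}(k),r')$ by reversing both product and coproduct; it is again an $\epsilon$-bialgebra. The space $M=k^n\ten k^{n'}\ten R$ is a left $B$-module through the first factor and a right $C$-module through the second. With $r=\sum_iu_i\ten v_i$ and $r'=\sum_iu'_i\ten v'_i$, put
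\[\Lambda(m)=\sum_iu_i\ten v_im\in B\ten M\,,\qquad\Xi(m)=\sum_imv'_i\ten u'_i\in M\ten C\,.\]
By~\eqref{E:deltar} these are coactions, and the definition of $\Delta$ gives
\begin{equation}\label{E:hopfmod}
\Lambda(bm)=b\Lambda(m)+\Delta(b)m\,,\qquad\Xi(mc)=\Xi(m)c+m\Delta(c)\,,
\end{equation}
as in~\cite[Proposition 2.7]{A}. The action and coaction of $B$ commute with those of $C$, as they involve different tensor factors.

Let $A=B\oplus M\oplus C$ be the algebra of triangular matrices $\left[\begin{smallmatrix}B&M\\0&C\end{smallmatrix}\right]$. Extend the coproducts of $B$ and $C$ by $\Delta(m)=\Lambda(m)+\Xi(m)$. This is coassociative because $M$ is a bicomodule. Axiom~\eqref{E:infbi} holds on $B\times B$ and $C\times C$. It holds on $B\times M$ and $M\times C$ by~\eqref{E:hopfmod} and the commutation just noted. On the five remaining pairs of summands, all its terms vanish. Thus $A$ is an $\epsilon$-bialgebra.

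View $\End(M)$ as a subalgebra of $\End(A)$, extending by zero on $B\oplus C$. For $T\in\End(M)$, the maps $\id\ast T$ and $T\ast\id$ vanish on $B\oplus C$, and
\[(\id\ast T)(m)=\sum_iu_iT(v_im)\,,\qquad(T\ast\id)(m)=\sum_iT(mv'_i)u'_i\,.\]
On the subalgebra $M_n(k)\ten M_{n'}(k)\ten R$ of $\End(M)$, these two operators are $\beta_r\ten\id\ten\id$ and $\id\ten\beta_{r'}\ten\id$. Hence~\eqref{E:quadri} restricts to~\eqref{E:arrows}.
\end{proof}

\begin{theo}\label{T:end}
Every quadri-algebra embeds in $\End(A)$ for some $\epsilon$-bialgebra $A$. So does every dendriform algebra $D$, and $A$ may be taken finite dimensional if $D$ is.
\end{theo}
\begin{proof}
For quadri-algebras, combine Proposition~\ref{P:coeff} for $m=2$ with Example~\ref{Ex:Q} and Proposition~\ref{P:end}.

Embed $D$ in $M_n(k)\ten R$ by Theorem~\ref{T:universal}, or by Theorem~\ref{T:ado} with $R=k$ if $D$ is finite dimensional. Let $e\in(M_4(k),r_0)$ be the image of the identity matrix of $Q$, so that $e\star e=e$. The dendriform operations of a quadri-algebra are ${\succ}\ten{\star}$ and ${\prec}\ten{\star}$. Hence $x\ten s\mapsto x\ten e\ten s$ is an embedding of dendriform algebras $M_n(k)\ten R\to M_n(k)\ten M_4(k)\ten R$. Apply Proposition~\ref{P:end}.
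\end{proof}

\section{Pre-Lie algebras}\label{S:prelie}

\begin{defi}
A pre-Lie algebra is a space $P$ with a bilinear operation $x\circ y=L_x(y)$ such that $[L_x,L_y]=L_{x\circ y-y\circ x}$. In characteristic $p>0$, put $x^{[p]}=L_x^{p-1}(x)$. Following~\cite{Dz}, we call $P$ restricted if
\begin{equation}\label{E:restricted}
L_x^p=L_{x^{[p]}}\quad\text{for all }x\in P\,.
\end{equation}
\end{defi}

In~\cite{Do} the same term is used for a more general notion. We begin with a criterion for embedding $P$ in a dendriform algebra $E$, where $E$ is given the operation $x\succ y-y\prec x$.

\begin{prop}\label{P:criterion}
Let $V$ be a space, $w\in V$ a nonzero vector, and $\rho,N:P\to\End(V)$ linear maps, with $N$ injective. Suppose that
\begin{itemize}
\item[(a)] $N(x\circ y)=\bigl(\rho(x)-N(x)\bigr)N(y)-N(y)\rho(x)$ for all $x,y\in P$,
\item[(b)] $\rho(x)w=N(x)w$ for all $x\in P$, and
\item[(c)] each $v\in V$ is the image of $w$ under an endomorphism of $V$ that commutes with $\rho(P)$.
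\end{itemize}
Then $P$ embeds in a dendriform algebra whose underlying space is $\End(V\ten V)$.
\end{prop}
\begin{proof}
Write $V=kw\oplus J$. Let $S$ be the space $V$, made into an algebra with unit $w$ and $J^2=0$. Consider the right $S$-module $M=V\ten S$. By (c), we may choose endomorphisms $c_j$ commuting with $\rho(P)$, linear in $j\in J$, with $c_j(w)=j$. Define $\theta\in\End(M)$ by
\[\theta(v\ten w)=v\ten w\,,\qquad\theta(v\ten j)=v\ten j+c_j(v)\ten w\,.\]
It commutes with each $\rho(x)\ten\id$, and it is invertible since $(\theta-\id)^2=0$.

Let $M_0=\theta(w\ten S)$. For all $v\in V$ we have $\theta(w\ten v)\equiv v\ten w$ modulo $V\ten J$. So the action map $M_0\ten S\to M$ sends $M_0\ten J$ bijectively to $V\ten J$ and induces a bijection on the quotients. Therefore every linear map $M_0\to M$ extends uniquely to an $S$-linear endomorphism of $M$. In other words, $\End(M)=E'\oplus E''$, where $E'$ consists of the maps that vanish on $M_0$ and $E''=\End_S(M)$. Give $\End(M)$ the dendriform structure~\eqref{E:split}.

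Put $T_x=\theta(N(x)\ten\id)\theta^{-1}$. Then $T_x=T_x''-T_x'$, where
\[T_x''=\rho(x)\ten\id\in E''\,,\qquad T_x'=\theta\bigl((\rho(x)-N(x))\ten\id\bigr)\theta^{-1}\,,\]
and $T'_x\in E'$ by (b). Now (a) says that $T_{x\circ y}=T_x'T_y-T_yT_x''=T_x\succ T_y-T_y\prec T_x$.
\end{proof}

Every pre-Lie algebra admits data satisfying (a) and (b), as we explain next. Let $P_+=ke\oplus P$ and define $\lambda(x)\in\End(P_+)$ by
\[\lambda(x)e=x\,,\qquad\lambda(x)y=x\circ y\quad(y\in P)\,.\]
Then $\lambda$ is a faithful representation of the Lie algebra $P$, with bracket $x\circ y-y\circ x$. Extend $\lambda(x)$ degree by degree to a derivation $\rho(x)$ of the algebra $\widehat T=\prod_{n\geq0}P_+^{\ten n}$. Let
\[w=(1-e)^{-1}\,,\qquad N(x)v=wxv\,,\qquad[x_1|\cdots|x_n]=wx_1w\cdots wx_nw\,,\]
where $x,x_i\in P$ and the empty bracket is $w$. Let $V$ be the span of the brackets. Setting $e=0$ identifies $V$ with the tensor space $T(P)$. We have $\rho(x)w=wxw$, which is (b). It follows that
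\[\rho(x)(wyv)=wxwyv+w(x\circ y)v+wy\rho(x)v\,,\]
which is (a), and that
\begin{equation}\label{E:rho}
\rho(x)[x_1|\cdots|x_n]=\sum_{i=0}^n[x_1|\cdots|x_i|x|x_{i+1}|\cdots|x_n]+\sum_{i=1}^n[x_1|\cdots|x\circ x_i|\cdots|x_n]\,.
\end{equation}
In particular, $V$ is stable under $\rho(x)$ and $N(x)$.

In characteristic zero, let $\U$ be the enveloping algebra of the Lie algebra $P$. In characteristic $p$, condition~\eqref{E:restricted} says that $\lambda(x)^p=\lambda(x^{[p]})$. When it holds, $P$ is a restricted Lie algebra and $\lambda$ is a restricted representation, as are its tensor powers. We then let $\U$ be the restricted enveloping algebra. In both cases $\rho$ makes $V$ a $\U$-module.

\begin{lemm}\label{L:free}
Suppose that $k$ has characteristic zero or that $P$ is restricted. Then $V$ is a free $\U$-module, with a basis containing $w$.
\end{lemm}
\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem and its restricted version~\cite[Chapter V]{J}, the graded algebra $G$ associated to $\U$ is the symmetric algebra on $P$ in the first case, and its quotient by the $p$-th powers of the elements of $P$ in the second. It is a connected graded Hopf algebra with $P$ primitive.

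View $T(P)$ as a Hopf algebra under shuffle and deconcatenation. The identity of $P$ extends to a morphism of Hopf algebras $G\to T(P)$. It sends a monomial $\prod x_i^{m_i}$ in a basis of $P$ to $\prod m_i!$ times the sum of its distinct rearrangements. As $m_i<p$ in the restricted case, this morphism is injective. A connected graded Hopf algebra is a free graded module over any graded Hopf subalgebra~\cite[Theorem 4.4]{MM}; we double all degrees to avoid signs. Hence there is a graded subspace $C\subseteq T(P)$, with $C_0=k$, such that the shuffle product $G\ten C\to T(P)$ is bijective.

By~\eqref{E:rho}, this is the graded map associated to the action $\U\ten C\to V$, when $V$ is filtered by the length of brackets. So the latter map is bijective as well.
\end{proof}

\begin{theo}\label{T:prelie}
For a pre-Lie algebra $P$, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ embeds in an $\epsilon$-bialgebra, with the operation~\eqref{E:inflie}.
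\item[(ii)] The field has characteristic zero, or $P$ is restricted.
\item[(iii)] $P$ embeds in a dendriform algebra.
\item[(iv)] $P$ embeds in $(M_4(R),r_0)$ for some unital associative algebra $R$.
\end{itemize}
\end{theo}
\begin{proof}
Under (ii), Lemma~\ref{L:free} gives condition (c) of Proposition~\ref{P:criterion}, and (iii) follows. Theorem~\ref{T:universal} shows that (iii) implies (iv), and clearly (iv) implies (i).

For the remaining implication we may assume that $P$ is itself an $\epsilon$-bialgebra. For $b\in P$ define $\phi_b:V\to P$ by
\[\phi_b[x_1|\cdots|x_n]=b_{(1)}x_1b_{(2)}\cdots b_{(n)}x_nb_{(n+1)}\,.\]
By~\eqref{E:infbi}, $L_x$ is a derivation of the associative product. Coassociativity and~\eqref{E:rho} then give
\begin{equation}\label{E:intertwine}
L_x\phi_b=\phi_b\,\rho(x)\,.
\end{equation}
In characteristic $p$, $\rho(x)^p$ is a derivation of $\widehat T$ that sends $e$ to $x^{[p]}$. Hence $\rho(x)^pw=wx^{[p]}w$. Applying $\phi_b$ we obtain $L_x^p(b)=x^{[p]}\circ b$.
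\end{proof}

We turn to finite dimensional embeddings.

\begin{theo}\label{T:prelie-ado}
For a finite dimensional pre-Lie algebra $P$, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ embeds in a finite dimensional $\epsilon$-bialgebra.
\item[(ii)] $P$ embeds in a finite dimensional dendriform algebra.
\item[(iii)] $P$ embeds in a quasitriangular $\epsilon$-bialgebra $(M_n(k),r)$.
\end{itemize}
In characteristic $p>0$, they hold if and only if $P$ is restricted.
\end{theo}
\begin{proof}
Any $\epsilon$-bialgebra $A$ is a pre-Lie subalgebra of a dendriform algebra with underlying space $\End(A)\oplus A\oplus A^*$ \cite[Theorem 4.9 and Remark 4.12]{A}. So (i) implies (ii). Theorem~\ref{T:ado} shows that (ii) implies (iii), and clearly (iii) implies (i). In characteristic $p$ these conditions force~\eqref{E:restricted}, by Theorem~\ref{T:prelie}.

Conversely, let $P\neq0$ be restricted and put $d=(p-1)\dim P$. Let $\overline V$ be the image of $V$ in the quotient of $\widehat T$ by the tensors of degree greater than $d$, and let $\overline w$ be the image of $w$. The space $\overline V$ is finite dimensional. The operators $\rho(x)$ and $N(x)$ descend to it and still satisfy (a) and (b).

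The span of the brackets of length at most $d$ maps injectively to $\overline V$, as one sees by setting $e=0$. This span contains $N(P)w$. It also contains $\U w$, since $\U$ is spanned by products of at most $d$ elements of $P$. Thus $N$ remains injective, and $\U\overline w\cong\U$ by Lemma~\ref{L:free}.

The restricted enveloping algebra of a finite dimensional restricted Lie algebra is a Frobenius algebra~\cite{Bk}, hence injective as a module over itself. So $\U\overline w$ is a direct summand of $\overline V$, freely generated by $\overline w$. This gives (c), and Proposition~\ref{P:criterion} yields (ii).
\end{proof}

That condition (ii) can fail for a pre-Lie algebra with a dendriform envelope was shown by Gubarev~\cite{G3}. We include a short illustration in the language of $\epsilon$-bialgebras.

\begin{exa}
Let $k$ have characteristic zero. Let $P$ have basis $\{a,b\}$, with $a\circ b=b$ and all other products zero. Suppose that $P$ lies in a finite dimensional $\epsilon$-bialgebra $A$. Let $R_a$ be right multiplication by $a$ in the associative algebra $A$. By~\eqref{E:rho} and~\eqref{E:intertwine},
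\[b=L_a^n(b)=n!\,(R_a^{\ast n}\ast\id)(b)\qquad(n\geq1)\,.\]
The convolution powers of $R_a$ are linearly dependent. So there are scalars $c_0,\ldots,c_d$, not all zero, with $\sum_jc_j/(n+j)!=0$ for all $n\geq1$. After multiplication by $(n+d)!$, this is a linear relation among polynomials in $n$ of distinct degrees, which is impossible.
\end{exa}

\section{Brace algebras}\label{S:brace}

Let $B$ be a space with a bilinear map $T(B)\times B\to B$, $(x,b)\mapsto\brac{x;b}$, such that $\brac{1;b}=b$. For words $x$ and $y=y_1\cdots y_m$ in $T(B)$, put
\begin{equation}\label{E:star}
x\star y=\sum X_0\brac{X_1;y_1}X_2\cdots X_{2m-2}\brac{X_{2m-1};y_m}X_{2m}\,,
\end{equation}
summed over the factorizations $x=X_0X_1\cdots X_{2m}$ into possibly empty words. One says that $B$ is a brace algebra if
\begin{equation}\label{E:brace}
\brac{x;\brac{y;b}}=\brac{x\star y;b}\,.
\end{equation}
The braces of an $\epsilon$-bialgebra~\cite[Theorem 6.2]{A} are
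\begin{equation}\label{E:infbrace}
\brac{a_1,\ldots,a_n;b}=b_{(1)}a_1b_{(2)}\cdots b_{(n)}a_nb_{(n+1)}\,.
\end{equation}

In a dendriform algebra, write $\sigma(a_1,\ldots,a_n)=a_1\prec(a_2\prec(\cdots\prec a_n))$. We compare braces with dendriform operations by means of the recursion
\begin{equation}\label{E:recursion}
\brac{a_1,\ldots,a_n;b}=\sigma(a_1,\ldots,a_n)\succ b-\sum_{i=0}^{n-1}\brac{a_1,\ldots,a_i;b}\prec\sigma(a_{i+1},\ldots,a_n)
\end{equation}
for $n\geq1$. The next lemma comes from the work of Chapoton~\cite{C} and Ronco~\cite{R}. We give a proof to make clear that it holds in every characteristic.

\begin{lemm}\label{L:envelope}
Every brace algebra $B$ is a subspace of a dendriform algebra in such a way that~\eqref{E:recursion} holds for all $a_i,b\in B$.
\end{lemm}
\begin{proof}
View $T(B)$ as a coalgebra under deconcatenation, with counit $\eta$, and let $\pr$ be the projection to $B$. Cutting the words in~\eqref{E:star} shows that $\star$ is a morphism of coalgebras. Also $\pr(x\star y)=\eta(y)\pr(x)+\brac{x;\pr(y)}$. By~\eqref{E:brace}, the two morphisms of coalgebras $(x\star y)\star z$ and $x\star(y\star z)$ have the same projection to $B$. Hence they agree.

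For $b\in B$ and words $v$, $x$, $y$, the last two nonempty, define
\[(bv)\prec y=b(v\star y)\,,\qquad x\succ(bv)=\sum_{x=X_1X_2}\brac{X_1;b}(X_2\star v)\,.\]
These operations collect the terms of~\eqref{E:star} with $X_0$ nonempty and empty, respectively, so their sum is $\star$. The first two axioms in~\eqref{E:dendri} follow directly from the associativity of $\star$, and the third follows by subtracting them from it. So the nonempty words span a dendriform algebra. In it, $\sigma(a_1,\ldots,a_n)$ is the word $a_1\cdots a_n$, and~\eqref{E:recursion} is the definition of $(a_1\cdots a_n)\succ b$.
\end{proof}

The following compatibility was announced in~\cite[Section 6]{A}.

\begin{lemm}\label{L:compatible}
In a quasitriangular $\epsilon$-bialgebra, the operations~\eqref{E:quasi-dendri} and~\eqref{E:infbrace} satisfy~\eqref{E:recursion}.
\end{lemm}
\begin{proof}
Put $g_i=\beta_r(\sigma(a_{i+1},\ldots,a_n))$ for $i<n$, and let $g_n$ be an adjoined unit. We must show that
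\[g_0b=\sum_{i=0}^n\brac{a_1,\ldots,a_i;b}\,g_i\quad\text{for all }b\,.\]
This is trivial for $n=0$. For $n\geq1$ we have $g_0=\sum_ju_ja_1g_1v_j$. Since $\sum_ju_j\ten v_jb=\sum_jbu_j\ten v_j+\Delta(b)$,
\[g_0b=bg_0+b_{(1)}a_1g_1b_{(2)}\,.\]
By induction, the last term is
\[\sum_{i=1}^nb_{(1)}a_1\brac{a_2,\ldots,a_i;b_{(2)}}\,g_i=\sum_{i=1}^n\brac{a_1,\ldots,a_i;b}\,g_i\,.\qedhere\]
\end{proof}

\begin{theo}\label{T:brace}
Every brace algebra embeds in $(M_4(R),r_0)$, with the operations~\eqref{E:infbrace}, for some unital associative algebra $R$.
\end{theo}
\begin{proof}
Apply Theorem~\ref{T:universal} to the dendriform algebra of Lemma~\ref{L:envelope}. The braces of $B$ and those of $M_4(R)$ both satisfy~\eqref{E:recursion}, the latter by Lemma~\ref{L:compatible}. By induction on $n$, the restriction of the embedding to $B$ preserves them.
\end{proof}

\end{document}
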